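\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\tr}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\sns}{\subseteq_{\mathrm{NS}}}

\title{The Tukey Order and Directed Sets of Size $\omega_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two directed sets lie in the same \emph{Tukey class} if each can be mapped to the other so that cofinal sets go to cofinal sets. A class is \emph{simple} if it contains a finite product of posets of the form $[\omega_m]^{<\omega_k}$. Todor\v{c}evi\'{c} proved it consistent that every directed set of size at most $\omega_1$ lies in one of five simple classes. It is shown that this classification can never be extended to $\omega_2$, or to any larger $\omega_n$. In ZFC there are at least nineteen classes of size at most $\omega_2$, of which only fourteen are simple. There are at least $2^{n(n+1)/2}$ classes of size at most $\omega_n$; the best previous lower bound was a Catalan number. If $\bb\le\omega_n$ then the number of classes is exactly $2^{\omega_n}$.
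\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be directed posets. Write $P\tr Q$, and call $Q$ a \emph{Tukey quotient} of $P$, when some map from $P$ to $Q$ sends every cofinal set to a cofinal set. Write $P\te Q$ when each is a Tukey quotient of the other. The resulting \emph{Tukey classes}, or cofinal types, are the possible shapes of Moore--Smith convergence, and the problem of counting those of a given size goes back to Tukey \cite{Tukey} and Isbell \cite{Isb}. Let $\D_n$ be the set of Tukey classes of directed sets of size at most $\omega_n$.

Some members of $\D_n$ are easy to write down. Call a directed set \emph{simple} if it is Tukey equivalent to a finite product of posets $[\omega_m]^{<\omega_k}$, where $k\le m<\omega$. This includes $1$, the empty product, and $\omega_m\te[\omega_m]^{<\omega_m}$. The simple classes in $\D_1$ are $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$. Todor\v{c}evi\'{c} \cite{Tod1} proved that under the Proper Forcing Axiom $\D_1$ contains nothing else.

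Can there be such a theorem at $\omega_2$? Kuzeljevi\'{c} and Todor\v{c}evi\'{c} \cite{KT} found the fourteen simple classes in $\D_2$, and began to determine which consecutive pairs have a class between them. The largest of the fourteen is $[\omega_2]^{<\omega}$, and all the others are below $[\omega_1]^{<\omega}\times[\omega_2]^{<\omega_1}$. They placed a class strictly between these two, assuming GCH and a non-reflecting stationary set. Shalev \cite{Sha} showed that the number of simple classes in $\D_n$ is the Catalan number $c_{n+2}$, and determined under GCH which intervals between consecutive simple classes are empty. These results leave open whether, in some other model, the simple classes exhaust $\D_2$.

The purpose of this paper is to show that they never do. We prove in ZFC that $\D_n$ has non-simple members for every $n\ge2$, and in particular that the interval just mentioned is never empty (Theorem~\ref{main}). We also replace the lower bounds $2,5,14,42,\ldots$ for $|\D_n|$ by $2,5,19,134,\ldots$ (Theorem~\ref{count}). The Catalan numbers grow no faster than $4^n$, while the new bounds exceed $2^{n(n+1)/2}$. Finally, $|\D_n|=2^{\omega_n}$ as soon as the bounding number $\bb$ is at most $\omega_n$ (Theorem~\ref{many}). This conclusion was known when $\ctm\le\omega_n$ \cite{Tod1}, and $\bb=\omega_1$ was known to give a sixth class in $\D_1$ (see \cite{Tod2,RT}). We do not decide whether $\D_2$ can be finite.

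Our starting point is the study by Gartside and Mamatelashvili \cite{GM} of $\K(S)$, the compact subsets of a subspace $S$ of $\omega_1$, ordered by inclusion. These posets, and the use of stationary sets to tell them apart, originate in \cite{Tod1}. By the results of \cite{Tod1,GM}, if $S$ is stationary and co-stationary then $\K(S)$ has calibre $(\omega_1,\omega)$ but not calibre $(\omega_1,\omega_1,\omega)$. No simple poset behaves in this way. The difficulty is that $\K(S)$ is too large: as computed in \cite{GM}, its cofinality is the dominating number $\mathfrak d$. We show that an \emph{unbounded} family of functions is enough to build a part of $\K(S)$ which still remembers $S$. If there is no small unbounded family then there is a long tower, and from $\omega_2$ onwards a tower separates the corresponding two calibres. This last step fails at $\omega_1$: Borodulin-Nadzieja and Chodounsk\'{y} \cite{BC} showed that under $\mathrm{MA}_{\omega_1}$ every tower of length $\omega_1$ generates the class of $[\omega_1]^{<\omega}$.

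Section~\ref{background} introduces the Tukey invariants that we use. In Section~\ref{order_properties} we construct the directed sets and compute their invariants. The main theorems are proved in Section~\ref{structure}, and the last section applies them at $\omega_1$ and $\omega_2$.

\section{Definitions and Basic Properties}\label{background}

All posets are directed. Throughout, $\theta<\kappa$ are infinite cardinals below $\aleph_\omega$, so both are regular. A map $\psi:Q\to P$ is a \emph{Tukey map} if it takes unbounded sets to unbounded sets. It is standard that such a map exists if and only if $P\tr Q$, that a poset is Tukey equivalent to each of its cofinal subsets, and that a finite product is the least upper bound of its factors in the Tukey order. In particular, the class of any poset of cofinality at most $\omega_n$ is in $\D_n$.

\subsection{Cofinality and directedness}
A poset is \emph{$\theta$-directed} if each of its subsets of size less than $\theta$ is bounded. We recall two well known facts (see \cite{KT,Sha}).

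\begin{lemma}\label{basic}
Let $\nu\le\mu$ be infinite cardinals below $\aleph_\omega$.

(1) The poset $[\mu]^{<\nu}$ has cofinality $\mu$. Hence $[\mu]^{\le\nu}$ has cofinality at most $\mu$.

(2) If $P$ is $\nu$-directed and has cofinality at most $\mu$, then $[\mu]^{<\nu}\tr P$.
\end{lemma}
\begin{proof}
(1) Induct on $\mu$. If $\mu=\nu$ then the initial segments are cofinal. If $\mu>\nu$ then $[\mu]^{<\nu}=\bigcup_{\alpha<\mu}[\alpha]^{<\nu}$. Fewer than $\mu$ members of $[\mu]^{<\nu}$ never cover $\mu$.

(2) Let $\{c_\alpha:\alpha<\mu\}$ be cofinal in $P$. Sending $p$ to some $\{\alpha\}$ with $p\le c_\alpha$ gives a Tukey map.
\end{proof}

\subsection{Calibres}
A poset $P$ has \emph{calibre $(\kappa,\kappa,\theta)$} if for every sequence $(p_\alpha)_{\alpha<\kappa}$ in $P$ there is an $X\in[\kappa]^\kappa$ such that $\{p_\alpha:\alpha\in Y\}$ is bounded for all $Y\in[X]^{\le\theta}$. For $\lambda\le\kappa$, it has \emph{calibre $(\kappa,\lambda)$} if every such sequence is bounded on some set of $\lambda$ indices. \emph{Calibre $\kappa$} means calibre $(\kappa,\kappa)$, and we use this term for $\omega$ as well.

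These properties pass to Tukey quotients. Thinning out one coordinate at a time shows that calibre $(\kappa,\kappa,\theta)$ is preserved by finite products. Likewise, if $G$ has calibre $(\kappa,\kappa,\theta)$ and $P$ has calibre $(\kappa,\theta)$, then $G\times P$ has calibre $(\kappa,\theta)$. The singletons show that $[\kappa]^{<\theta}$ does not have calibre $(\kappa,\theta)$.

\begin{lemma}\label{simple}
If $G$ is simple then either $G\tr[\kappa]^{<\theta}$ or $G$ has calibre $(\kappa,\kappa,\theta)$. Hence a simple poset with calibre $(\kappa,\theta)$ has calibre $(\kappa,\kappa,\theta)$.
\end{lemma}
\begin{proof}
Consider a factor $[\mu]^{<\nu}$ of $G$. If $\nu\le\theta$ and $\mu\ge\kappa$, then this factor is Tukey above $[\kappa]^{<\theta}$ by Lemma~\ref{basic}. If $\nu>\theta$ then all its subsets of size $\theta$ are bounded. If $\mu<\kappa$ then it has cofinality less than $\kappa$, and so has calibre $\kappa$. Thus, unless some factor is of the first kind, every factor has calibre $(\kappa,\kappa,\theta)$.
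\end{proof}

\subsection{Signatures}
The next definition isolates the way in which $S$ is recovered from $\K(S)$ in \cite{Tod1,GM}. Fix $\theta$ and $\kappa$, and let $E$ be the set of ordinals below $\kappa$ of cofinality $\theta$. Write $S\sns S'$ if $S\setminus S'$ is non-stationary in $\kappa$. For a sequence $p=(p_\alpha)_{\alpha<\kappa}$ in a poset $P$, put
\[
\Gamma(p)=\{\delta\in E:\{p_\alpha:\alpha\in A\}\text{ is bounded for some cofinal }A\subseteq\delta\}.
\]
For $S\subseteq E$, say that $P$ has \emph{signature $S$} if
\begin{itemize}
\item[(i)] $S\sns\Gamma(p)$ for every $\kappa$-sequence $p$ in $P$, and
\item[(ii)] $\Gamma(p)\sns S$ for some $\kappa$-sequence $p$ in $P$.
\end{itemize}
Condition (i) says that each $\Gamma(p)$ meets every stationary subset of $S$. For example, $1$ has signature $E$, and $[\kappa]^{<\theta}$ has signature $\emptyset$.

\begin{lemma}\label{sig}
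Let $P$ have signature $S$.

(1) If $P\tr Q$ and $Q$ has signature $S'$, then $S\sns S'$.

(2) If $G$ has calibre $(\kappa,\kappa,\theta)$, then $G\times P$ has signature $S$, and $G$ has signature $E$.

(3) If $S$ and $E\setminus S$ are stationary, then $P$ has calibre $(\kappa,\theta)$ but not calibre $(\kappa,\kappa,\theta)$.
\end{lemma}
\begin{proof}
(1) Let $\psi:Q\to P$ be a Tukey map and let $q$ witness (ii) for $Q$. Then $S\sns\Gamma(\psi\circ q)\subseteq\Gamma(q)\sns S'$.

(2) For (ii), pair a witness for $P$ with a constant sequence in $G$. For (i), take a sequence $r=((g_\alpha,p_\alpha))_{\alpha<\kappa}$. Let $X\in[\kappa]^\kappa$ be given by the calibre of $G$ applied to $(g_\alpha)_\alpha$, and put $\alpha'=\min(X\setminus\alpha)$. Suppose $\delta$ is in $\Gamma((p_{\alpha'})_\alpha)$ and is closed under $\alpha\mapsto\alpha'$. We can choose a witness $A\subseteq\delta$ of size $\theta$, and then $\{\alpha':\alpha\in A\}$ witnesses $\delta\in\Gamma(r)$. The closure points form a cub (closed and unbounded) set, so $S\sns\Gamma(r)$. Taking $P=1$ gives the signature of $G$.

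(3) Every $\Gamma(p)$ is non-empty, which gives calibre $(\kappa,\theta)$. If $P$ had calibre $(\kappa,\kappa,\theta)$ then it would also have signature $E$, by (2). Then (1) would give $E\sns S$.
\end{proof}

\subsection{Bounding numbers}
For $f,g\in\theta^\theta$, write $f\le^*g$ if $f(i)\le g(i)$ for all sufficiently large $i<\theta$, and define $f<^*g$ similarly. Let $\bb_\theta$ be the least size of a $\le^*$-unbounded subset of $\theta^\theta$. Then $\bb_\theta\ge\theta^+$ and $\bb_\omega=\bb$. If $B$ is unbounded, then for each $h\in\theta^\theta$ there is a $g\in B$ such that $h(i)<g(i)$ for cofinally many $i<\theta$.

\section{Order properties of parts of $\K(S)$ and of towers}\label{order_properties}

We first show that a small unbounded family lets us realize signatures by posets of cofinality at most $\kappa$. Then we consider what happens when there is no such family.

\subsection{Compact sets}
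Here $\theta=\omega$. Give $S\subseteq E$ the topology inherited from $\kappa$. Then $S$ is first countable. Its compact subsets are countable, because an uncountable compact subset of $\kappa$ contains an ordinal of cofinality $\omega_1$. The upper bound in the next proof is a compact set together with a sequence of compact sets converging to it, as in the proof in \cite{GM} that $\K(M)\not\tr\Sigma(\omega^{\omega_1})$ for separable metrizable $M$.

\begin{prop}\label{compact}
Let $\theta=\omega$ and $\bb\le\kappa$. If $S\subseteq E$ and $E\setminus S$ are stationary, then $\K(S)$ has a directed subset $D_S$ of size $\kappa$ with signature $S$.
\end{prop}
\begin{proof}
Fix a large regular $\chi$. Let $N$ be the union of an $\in$-increasing chain $(N_\xi)_{\xi<\omega_1}$ of elementary submodels of $H(\chi)$ of size $\kappa$, each including $\kappa\cup\{\kappa,S\}$. An element of $N$ of size at most $\kappa$ is a subset of $N$. This has two consequences. First, $N$ includes an unbounded subset of $\omega^\omega$. Second, every countable subset of $N$ is contained in a countable element of $N$. Indeed it is contained in some $N_\xi$, and by Lemma~\ref{basic} the model $N$ includes a cofinal subset of $[N_\xi]^{\le\omega}$.

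Put $D_S=\K(S)\cap N$. This has size $\kappa$ and is closed under finite unions. For (ii), let $p_\alpha=\{\min(S\setminus\alpha)\}$. If $\delta\in\Gamma(p)$ is a limit of points of $S$, then some compact subset of $S$ contains a cofinal subset of $\delta$, and so $\delta\in S$.

For (i), fix a sequence $(K_\alpha)_{\alpha<\kappa}$ in $D_S$ and a stationary $R\subseteq S$. If $\alpha\in E\setminus S$ then $\alpha\notin K_\alpha$, so $L_\alpha=K_\alpha\cap\alpha$ is compact and bounded in $\alpha$. By the Pressing Down Lemma, $\kappa$ many of the $L_\alpha$ are subsets of one $\varepsilon<\kappa$. The poset $[\varepsilon]^{\le\omega}$ has cofinality less than $\kappa$. So there are a countable $M\subseteq S$ and an unbounded $W\subseteq E\setminus S$ such that $L_\alpha\subseteq M$ for all $\alpha\in W$. Enlarging $M$, we may assume $M\in N$.

The space $M$ is countable and first countable, so it has a countable base $\B$ containing $\emptyset$ and closed under finite unions. For $U\subseteq M$ let $W_U=\{\alpha\in W:L_\alpha\subseteq U\}$. Choose $\beta\in W$ outside all those $W_U$, for $U\in\B$, which are bounded in $\kappa$. Put $L=L_\beta$, and note that $L\in N$. Choose in $N$ a decreasing sequence $(U_i)_{i<\omega}$ of open subsets of $M$ which is a neighborhood base for the compact set $L$ in $M$. For each $i$ there is a $U\in\B$ with $L\subseteq U\subseteq U_i$, so $W_{U_i}$ is unbounded.

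Take $\delta\in R$ which is a limit point of every $W_{U_i}$, and such that $K_\alpha\subseteq\delta$ for all $\alpha<\delta$. Let $(\delta_i)_{i<\omega}\in N$ increase to $\delta$, and pick $\alpha_i\in W_{U_i}\cap[\delta_i,\delta)$. Then
\[
K_{\alpha_i}\subseteq V_i,\qquad\text{where }V_i=U_i\cup(S\cap[\delta_i,\delta)).
\]

The sequence $(K_{\alpha_i})_i$ need not be in $N$. However, there is a sequence $(C_j)_{j<\omega}\in N$ of members of $\K(S)$ which lists all its terms, say $K_{\alpha_i}=C_{h(i)}$. Choose $g\in\omega^\omega\cap N$ such that $I=\{i:h(i)<g(i)\}$ is infinite. Define
\[
F_i=\bigcup\{C_j:j<g(i)\text{ and }C_j\subseteq V_i\},\qquad K=L\cup\{\delta\}\cup\bigcup_{i<\omega}F_i.
\]
Each $F_i$ is compact, and every neighborhood of $L\cup\{\delta\}$ in $S$ contains all but finitely many of the $F_i$. So $K$ is a compact subset of $S$. It is defined from elements of $N$, and hence $K\in D_S$. Finally, $K_{\alpha_i}\subseteq K$ for all $i\in I$, and $\{\alpha_i:i\in I\}$ is cofinal in $\delta$. Thus $\delta\in R\cap\Gamma((K_\alpha)_\alpha)$.
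\end{proof}

\subsection{Arbitrary cofinalities}
Now let $\theta$ be arbitrary. For $S\subseteq E$ define
\[
\K_\theta(S)=\{x\in[\kappa]^{\le\theta}:x\cap\delta\text{ is bounded in }\delta\text{ for every }\delta\in E\setminus S\}.
\]
This family is closed under subsets and under unions of fewer than $\theta$ sets. (An earlier extension of results of \cite{Tod1} to $\theta$-directed sets is due to Karato \cite{Kar}.) We cannot assume $\theta^{<\theta}=\theta$, so we have no substitute for the countable base used above. Instead we arrange that there are few initial segments.

\begin{prop}\label{general}
Let $\bb_\theta<\kappa$. For every $S\subseteq E$ there is a $\theta$-directed $D_S\subseteq\K_\theta(S)$ of cofinality at most $\kappa$ with signature $S$.
\end{prop}
\begin{proof}
Write $\kappa=\mu^+$, so that $\theta^+\le\bb_\theta\le\mu$. Fix an unbounded $B\subseteq\theta^\theta$ of size at most $\mu$. For a family $\G$ of sets, let $\langle\G\rangle$ consist of the sets covered by fewer than $\theta$ members of $\G$. We build an increasing sequence $(\G_\delta)_{\delta<\kappa}$ of subfamilies of $\K_\theta(S)$ such that
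\begin{itemize}
\item[(a)] $\G_\delta$ consists of at most $\mu$ subsets of $\delta$, among them $\{\alpha\}$ for each $\alpha<\delta$;
\item[(b)] if $x\in\G_\delta$ and $\varepsilon<\delta$, then $x\cap\varepsilon\in\langle\G_\varepsilon\rangle$.
\end{itemize}

At stage $\delta$, start with $\G_{<\delta}=\bigcup_{\gamma<\delta}\G_\gamma$ and the required singletons. If $\delta\notin S$, add nothing else. Suppose $\delta\in S$. Fix an increasing sequence $(\delta_i)_{i<\theta}$ cofinal in $\delta$. By Lemma~\ref{basic}, fix a set $C_\delta$ of at most $\mu$ functions from $\theta$ to $\G_{<\delta}$ whose ranges are cofinal in $[\G_{<\delta}]^{\le\theta}$. For each $c\in C_\delta$ and $g\in B$ add the set
\[
y_{c,g}=\bigcup_{i<\theta}\ \bigcup_{j<g(i)}\bigl(c(j)\setminus\delta_i\bigr).
\]
Clearly (a) holds and $|y_{c,g}|\le\theta$. Let $\varepsilon<\delta$. Fewer than $\theta$ indices $i$ satisfy $\delta_i<\varepsilon$, so $y_{c,g}\cap\varepsilon$ is covered by fewer than $\theta$ of the sets $c(j)\cap\varepsilon$. Each of these is in $\langle\G_\varepsilon\rangle$, by (a) and (b) at earlier stages. This proves (b). It also shows that $y_{c,g}\cap\varepsilon$ is bounded in $\varepsilon$ whenever $\varepsilon\in E\setminus S$ is below $\delta$. As $y_{c,g}\subseteq\delta$ and $\delta\in S$, we get $y_{c,g}\in\K_\theta(S)$.

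Let $\G=\bigcup_{\delta<\kappa}\G_\delta$ and $D_S=\langle\G\rangle$. Then $D_S$ is a $\theta$-directed subset of $\K_\theta(S)$, and it has cofinality at most $\kappa$ by Lemma~\ref{basic}. The sequence of singletons witnesses (ii).

For (i), fix a sequence $(x_\alpha)_{\alpha<\kappa}$ in $D_S$ and a stationary $R\subseteq S$. The ordinals $\alpha$ of cofinality $\theta^+$ are stationary in $\kappa$, and for these $x_\alpha\cap\alpha$ is bounded in $\alpha$. So there is an $\varepsilon<\kappa$ such that $x_\alpha\cap\alpha=x_\alpha\cap\varepsilon$ for $\kappa$ many $\alpha$. These sets lie in $\langle\G_\varepsilon\rangle$, which has cofinality at most $\mu$. Hence there are $z\in D_S$ and an unbounded $W\subseteq\kappa$ such that $x_\alpha\cap\alpha\subseteq z$ for all $\alpha\in W$.

For each $\alpha$ choose $\X_\alpha\in[\G]^{<\theta}$ covering $x_\alpha$. Take $\delta\in R$ which is a limit point of $W$, and such that $\X_\alpha\subseteq\G_{<\delta}$ for all $\alpha<\delta$. For $i<\theta$ pick $\alpha_i\in W\cap[\delta_i,\delta)$. Choose $c\in C_\delta$ whose range includes $\bigcup_{i<\theta}\X_{\alpha_i}$, and choose $h\in\theta^\theta$ such that $\X_{\alpha_i}\subseteq\{c(j):j<h(i)\}$ for each $i$. There is a $g\in B$ for which $I=\{i:h(i)<g(i)\}$ is cofinal in $\theta$. For $i\in I$ we have
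\[
x_{\alpha_i}\subseteq(x_{\alpha_i}\cap\alpha_i)\cup(x_{\alpha_i}\setminus\delta_i)\subseteq z\cup y_{c,g}\in D_S.
\]
Thus $\delta\in R\cap\Gamma((x_\alpha)_\alpha)$.
\end{proof}

\subsection{Towers}
Suppose now that $\bb_\theta\ge\kappa$. Then we can recursively choose a $<^*$-increasing sequence, or \emph{tower}, $(f_\alpha)_{\alpha<\kappa}$ in $\theta^\theta$. Define
\[
T(\theta,\kappa)=\{f\in\theta^\theta:f\le^*f_\alpha\text{ for some }\alpha<\kappa\},
\]
and give it the \emph{pointwise} order. For $\nu<\theta$, let $f_{\alpha,\nu}(i)=\max\{f_\alpha(i),\nu\}$ when $i<\nu$, and $f_{\alpha,\nu}(i)=f_\alpha(i)$ otherwise. As $\theta$ is regular, $f\le^*f_\alpha$ if and only if $f\le f_{\alpha,\nu}$ for some $\nu<\theta$.

\begin{lemma}\label{tower}
Let $T=T(\theta,\kappa)$.

(1) $T$ is $\theta$-directed and has cofinality at most $\kappa$. Also $T\tr\theta$ and $T\tr\kappa$.

(2) Every subset of $T$ of size less than $\kappa$ is a union of $\theta$ bounded sets.

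(3) Every $X\in[\kappa]^\kappa$ has a subset $Y$ of size at most $\theta$ such that $\{f_\alpha:\alpha\in Y\}$ is unbounded in $T$.

(4) If $\kappa\ge\theta^{++}$, then $T$ has calibre $(\kappa,\theta)$ but not calibre $(\kappa,\kappa,\theta)$.
\end{lemma}
\begin{proof}
The functions $f_{\alpha,\nu}$ are cofinal in $T$. Given fewer than $\kappa$ members of $T$, there is one $\alpha$ such that each of them is below some $f_{\alpha,\nu}$. This proves (2). Since $f_{\alpha,\nu}$ increases with $\nu$, it also shows that $T$ is $\theta$-directed. If $f\le^*f_\beta$ then $f_\alpha\not\le f$ for all $\alpha>\beta$, so $\alpha\mapsto f_\alpha$ is a Tukey map from $\kappa$ to $T$. A Tukey map from $\theta$ to $T$ is obtained by sending $\nu$ to the function with value $\nu$ at $0$ and value $0$ elsewhere. This proves (1).

For (3), choose $Y\subseteq X$ of size at most $\theta$ such that
\[
\{(i,f_\alpha(i)):i<\theta,\ \alpha\in Y\}=\{(i,f_\alpha(i)):i<\theta,\ \alpha\in X\}.
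\]
A pointwise bound for $\{f_\alpha:\alpha\in Y\}$ also bounds $\{f_\alpha:\alpha\in X\}$, and so is not in $T$.

For (4), as $\theta^+<\kappa$, part (2) shows that $T$ has calibre $\theta^+$, and hence calibre $(\kappa,\theta)$. By (3) it does not have calibre $(\kappa,\kappa,\theta)$.
\end{proof}

\section{Structure of $\D_n$}\label{structure}

\subsection{Intervals between simple classes}
If $G<_TH$ are consecutive simple classes, then $H$ is the product of $G$ with a single further factor. Consequently we study the interval from $G$ to $G\times[\kappa]^{<\theta}$. When there is a small unbounded family, this interval is as wide as it can be.

\begin{theorem}\label{many}
Let $\kappa=\omega_n$. Suppose that $\bb_\theta<\kappa$, or that $\theta=\omega$ and $\bb\le\kappa$. If $G$ is simple and $G\not\tr[\kappa]^{<\theta}$, then there are $2^\kappa$ pairwise incomparable Tukey classes strictly between $G$ and $G\times[\kappa]^{<\theta}$. In particular $|\D_n|=2^{\omega_n}$.
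\end{theorem}
\begin{proof}
By Ulam's theorem we can partition $E$ into stationary sets $E_{\xi,e}$, for $\xi<\kappa$ and $e<2$. For $\eta\in2^\kappa$ put $S_\eta=\bigcup_{\xi<\kappa}E_{\xi,\eta(\xi)}$. The sets $S_\eta$ and $E\setminus S_\eta$ are stationary, and so is $S_\eta\setminus S_{\eta'}$ whenever $\eta\ne\eta'$.

Let $D_{S_\eta}$ be given by Proposition~\ref{compact} or Proposition~\ref{general}. By Lemma~\ref{basic},
\[
G\ \le_T\ G\times D_{S_\eta}\ \le_T\ G\times[\kappa]^{<\theta}.
\]
By Lemmas~\ref{simple} and~\ref{sig}(2), these three posets have signatures $E$, $S_\eta$ and $\emptyset$. So by Lemma~\ref{sig}(1) both inequalities are strict, and different $\eta$ give incomparable classes. For the last assertion take $G=1$, and note that there are only $2^\kappa$ binary relations on $\kappa$.
\end{proof}

Combining the constructions removes every hypothesis beyond ZFC.

\begin{theorem}\label{main}
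Let $\theta^{++}\le\kappa<\aleph_\omega$. There is a $\theta$-directed set $D$ of size $\kappa$ which has calibre $(\kappa,\theta)$ but not calibre $(\kappa,\kappa,\theta)$. This $D$ is not simple. Moreover, for every simple $G$ with $G\not\tr[\kappa]^{<\theta}$,
\[
G\ <_T\ G\times D\ <_T\ G\times[\kappa]^{<\theta}.
\]
\end{theorem}
\begin{proof}
If $\bb_\theta<\kappa$, choose $S\subseteq E$ with $S$ and $E\setminus S$ stationary, and take $D_S$ from Proposition~\ref{general}. If $\bb_\theta\ge\kappa$, take $T(\theta,\kappa)$. By Lemma~\ref{sig}(3) or Lemma~\ref{tower}(4), the calibres are as required. The cofinality is exactly $\kappa$, because a poset of smaller cofinality has calibre $\kappa$. Let $D$ be a cofinal subset of size $\kappa$. By Lemma~\ref{simple}, $D$ is not simple.

We have $D\le_T[\kappa]^{<\theta}$ by Lemma~\ref{basic}. The poset $G$ has calibre $(\kappa,\kappa,\theta)$ and $G\times D$ does not. The poset $G\times D$ has calibre $(\kappa,\theta)$ and $G\times[\kappa]^{<\theta}$ does not. Hence both inequalities are strict.
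\end{proof}

The hypothesis $\kappa\ge\theta^{++}$ cannot be dropped, since consistently every member of $\D_1$ is simple \cite{Tod1}.

\subsection{The number of classes}
By Theorem~\ref{many}, to bound $|\D_n|$ from below we need only treat the case where
\begin{equation}\label{large}
\bb_{\omega_k}\ge\omega_n\quad\text{for all }k<n.
\end{equation}
All the posets $T(\omega_k,\omega_m)$ with $k<m\le n$ are then available. We show that they are independent of one another.

Let $\A_n$ be the family of non-empty subsets of $\{0,\ldots,n\}$ which either are intervals or have two elements. Assume \eqref{large}. For $A\in\A_n$, with least element $k$ and greatest element $m$, define
\[
P_A=\begin{cases}[\omega_m]^{<\omega_k}&\text{if $A$ is an interval,}\\ T(\omega_k,\omega_m)&\text{otherwise.}\end{cases}
\]
In both cases $P_A$ is $\omega_k$-directed and has cofinality at most $\omega_m$.

\begin{lemma}\label{omit}
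If $j\notin A$, then every subset of $P_A$ of size at most $\omega_j$ is a union of fewer than $\omega_j$ bounded sets.
\end{lemma}
\begin{proof}
If $j<\min A$ then the subset is bounded. If $j>\max A$ then $P_A$ has cofinality less than $\omega_j$. Otherwise $A=\{k,m\}$ with $k<j<m$, and Lemma~\ref{tower}(2) applies.
\end{proof}

\begin{prop}\label{independent}
Assume \eqref{large}. Let $A\in\A_n$ and $\B\subseteq\A_n$. Then $\prod_{B\in\B}P_B\tr P_A$ if and only if $A\subseteq B$ for some $B\in\B$.
\end{prop}
\begin{proof}
Suppose $A\subseteq B\in\B$. If $B$ is an interval then $P_B\tr P_A$ by Lemma~\ref{basic}. If not, then $A$ is $B$ or a singleton, and $P_B\tr P_A$ by Lemma~\ref{tower}(1).

Conversely, suppose that for each $B\in\B$ we can pick $j(B)\in A\setminus B$. For $j\in A$, let $Q_j$ be the product of those $P_B$ with $j(B)=j$. The conclusion of Lemma~\ref{omit} passes to finite products, so it holds for $Q_j$. In particular $Q_j$ has calibre $\omega_j$. Assume, for a contradiction, that $\psi=(\psi_j)_{j\in A}$ is a Tukey map from $P_A$ to $\prod_{j\in A}Q_j$. Let $k=\min A$ and $m=\max A$.

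First let $A$ be an interval. Working downwards from $j=m$, use the calibres to choose subsets $X_m\supseteq X_{m-1}\supseteq\cdots\supseteq X_k$ of $\omega_m$ such that $|X_j|=\omega_j$ and $\{\psi_j(\{\alpha\}):\alpha\in X_j\}$ is bounded in $Q_j$. Then $\{\{\alpha\}:\alpha\in X_k\}$ is unbounded in $[\omega_m]^{<\omega_k}$, but its image under $\psi$ is bounded. This is a contradiction.

Now let $P_A=T(\omega_k,\omega_m)$. Choose $X\in[\omega_m]^{\omega_m}$ such that $\{\psi_m(f_\alpha):\alpha\in X\}$ is bounded. Let $Y\subseteq X$ be given by Lemma~\ref{tower}(3). As $|Y|\le\omega_k$, we can split $\{f_\alpha:\alpha\in Y\}$ into fewer than $\omega_k$ pieces on each of which $\psi_k$ is bounded. Then $\psi$ is bounded on each piece, so each piece is bounded in $P_A$. Since $P_A$ is $\omega_k$-directed, $\{f_\alpha:\alpha\in Y\}$ is bounded, contrary to the choice of $Y$.
\end{proof}

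Let $a_n$ be the number of antichains in $(\A_n,\subseteq)$, including the empty one. The first values are $a_0=2$, $a_1=5$, $a_2=19$ and $a_3=134$. The antichains consisting of intervals correspond to the simple classes counted by Shalev.

\begin{theorem}\label{count}
For every $n<\omega$ we have $|\D_n|\ge a_n>2^{n(n+1)/2}$.
\end{theorem}
\begin{proof}
If \eqref{large} fails then $|\D_n|=2^{\omega_n}$ by Theorem~\ref{many}. Suppose \eqref{large} holds. For an antichain $\B$, the product $\prod_{B\in\B}P_B$ has cofinality at most $\omega_n$. By Proposition~\ref{independent}, $\B$ is the set of maximal $A\in\A_n$ such that $P_A$ is a Tukey quotient of this product. So distinct antichains give distinct members of $\D_n$. Finally, $\{\{0\}\}$ and all families of two-element subsets of $\{0,\ldots,n\}$ are antichains.
\end{proof}

\section{Applications}\label{applications}

\subsection{Directed sets of size $\omega_1$ and $\omega_2$}
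Apply Theorem~\ref{main} with $\theta=\omega$, $\kappa=\omega_2$ and $G=[\omega_1]^{<\omega}\times[\omega_2]^{<\omega_1}$. This $G$ has calibre $(\omega_2,\omega_2,\omega)$, and so is not Tukey above $[\omega_2]^{<\omega}$. Together with Theorem~\ref{count} we obtain the following. Its first assertion is the conclusion of \cite[Theorem 1.2]{KT}, with both hypotheses removed.

\begin{cor}
There is a Tukey class strictly between $[\omega_1]^{<\omega}\times[\omega_2]^{<\omega_1}$ and $[\omega_2]^{<\omega}$. There are at least nineteen Tukey classes of size at most $\omega_2$.
\end{cor}

Todor\v{c}evi\'{c} showed that his Open Coloring Axiom implies $\bb=\omega_2$ \cite{Tod2}, and that the P-ideal dichotomy implies $\bb\le\omega_2$ (see \cite{Tod3}). Theorem~\ref{many} therefore gives the next result, whatever the size of the continuum.

\begin{cor}
If $\bb=\omega_1$ then $|\D_1|=2^{\omega_1}$. Under either the Open Coloring Axiom or the P-ideal dichotomy, $|\D_n|=2^{\omega_n}$ for all $n\ge2$.
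\end{cor}

\subsection{Towers under Martin's Axiom}
We do not know whether $\D_2$ can be finite. If it is, then $\bb>\omega_2$ by Theorem~\ref{many}. In that case, writing $T=T(\omega,\omega_2)$, the five non-simple classes supplied by Proposition~\ref{independent} are
\[
T,\quad T\times\omega_1,\quad T\times[\omega_1]^{<\omega},\quad T\times[\omega_2]^{<\omega_1},\quad T\times[\omega_1]^{<\omega}\times[\omega_2]^{<\omega_1}.
\]
We finish by showing that this list cannot be lengthened in ZFC by varying the tower. The forcing is a variant of the one used for towers of length $\omega_1$ in \cite{BC}.

\begin{prop}
Under $\mathrm{MA}_{\omega_2}$, the Tukey class of $T(\omega,\omega_2)$ does not depend on the choice of tower.
\end{prop}
\begin{proof}
Let $T_f$ and $T_g$ come from towers $(f_\alpha)_{\alpha<\omega_2}$ and $(g_\alpha)_{\alpha<\omega_2}$. By symmetry it is enough to show $T_g\tr T_f$. Call $(\alpha,\beta,m,l)$ \emph{good} if $g_\alpha\le g_{\beta,m}$ implies $f_\alpha\le f_{\beta,l}$. This holds for all $l$ when $\alpha>\beta$, and for all large $l$ when $\alpha\le\beta$.

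We seek an unbounded $X\subseteq\omega_2$ and a function $w:\omega_2\times\omega\to\omega$ such that $(\alpha,\beta,m,w(\beta,m))$ is good for all $\alpha\in X$ and all $\beta,m$. Given these, send $u\in T_f$ to a pair $(g_\alpha,\nu)$ with $\alpha\in X$ and $u\le f_{\alpha,\nu}$. If this pair is below $(g_{\beta,m},m)$, then $u\le f_{\beta,l}$ for $l=\max\{m,w(\beta,m)\}$. So we have a Tukey map from $T_f$ to $T_g\times\omega\te T_g$.

Consider the poset of finite approximations to $(X,w)$ satisfying the goodness requirement. By the first paragraph, any $(\beta,m)$ can be added to the domain of $w$, and any sufficiently large $\alpha$ can be added to $X$. It remains to check the countable chain condition.

Take conditions $p_\xi$, for $\xi<\omega_1$. Let $\gamma^0_\xi<\cdots<\gamma^r_\xi$ be the ordinals occurring as an $\alpha$ or a $\beta$ in $p_\xi$. After thinning out, the conditions are isomorphic by the order-preserving maps, each sequence $(\gamma^s_\xi)_\xi$ is constant or strictly increasing, and distinct conditions share only the constant ordinals. Let $\sigma_s=\sup_\xi\gamma^s_\xi$. Discarding countably many conditions, each pair $(s,t)$ satisfies one of
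\[
\text{(A) }\ \gamma^t_\eta\ge\sigma_s\text{ for all }\eta,\qquad\qquad\text{(B) }\ \gamma^t_\eta<\sigma_s\text{ for all }\eta.
\]

Thin out again to get $k<\omega$ with two properties. For each pair of type (A), all $\xi$ and all $i\ge k$, we have $f_{\gamma^s_\xi}(i)\le f_{\sigma_s}(i)\le f_{\gamma^t_\xi}(i)$, and likewise for $g$. Also, for each $s$, the restrictions of $f_{\gamma^s_\xi}$ and $g_{\gamma^s_\xi}$ to $k$ do not depend on $\xi$. Then for a pair of type (A), the goodness of $(\gamma^s_\xi,\gamma^t_\eta,m,l)$ is independent of $\xi$ and $\eta$. Where it is required it holds for $\xi=\eta$, and hence for all $\xi$ and $\eta$.

Let $(s,t)$ be of type (B), and let $I,J\subseteq\omega_1$ be uncountable. For all but countably many $\eta\in J$, each value $g_{\gamma^t_\eta}(i)$ is repeated at $i$ for uncountably many indices in $J$. Pick such an $\eta$. Pick $\xi\in I$ with the corresponding property for $s$ and $I$, and with $\gamma^s_\xi>\gamma^t_\eta$. There is an $i$, greater than every $m$ occurring in the conditions, such that $g_{\gamma^s_\xi}(i)>g_{\gamma^t_\eta}(i)$. Shrink $I$ and $J$ to the uncountable sets of indices giving these two values. Now $(\gamma^s_\xi,\gamma^t_\eta,m,l)$ is good for all $\xi\in I$, all $\eta\in J$ and all relevant $m,l$, because its premise fails.

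Starting from $I=J=\omega_1$, do this for each pair of type (B), and again with the roles of $I$ and $J$ exchanged. For distinct $\xi\in I$ and $\eta\in J$, the union of $p_\xi$ and $p_\eta$ is then a condition.
\end{proof}

\end{document}
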